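\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\s}{\mathfrak S}
\newcommand{\ignore}[2]{\{\!\{#1\}\!\}_{#2}}
\DeclareMathOperator{\dist}{\mathsf d}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Cubulating hierarchies of quasitrees from a basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen and Petyt proved that a hierarchically hyperbolic group with a BBF colouring, all of whose hyperbolic spaces are quasitrees, is quasimedian quasiisometric to a finite-dimensional CAT(0) cube complex. We give a short, elementary proof. After a bounded perturbation of the projections, the preimages of half-trees form a wallspace whose dual is the required complex. The proof needs no projection complexes, no hierarchy paths, and no distance formula.
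\end{abstract}
\maketitle

\section{Introduction}

A hierarchically hyperbolic group (HHG) has coordinates in a family of hyperbolic spaces \cite{HHS2}. When these spaces are quasitrees, each coordinate supplies an obvious family of walls: cut the tree at an edge and pull the two halves back to the group. We show that, after a small correction, these walls give a direct proof of the following theorem of Hagen and Petyt \cite[Thm~3.15]{HP}.

\begin{maintheorem}
Let $(G,\s)$ be an HHG with a BBF colouring by $\chi$ colours, and suppose that each of its hyperbolic spaces is $(\lambda,\lambda)$--quasiisometric to a tree. Then there is a quasimedian quasiisometry from $G$ to a CAT(0) cube complex of dimension at most $\chi$. Its constants depend only on $\chi$, $\lambda$, and the hierarchy constants.
\end{maintheorem}

The proof in \cite{HP} starts from the quasitrees of metric spaces of Bestvina--Bromberg--Fujiwara \cite{BBF}. Two distance formulas show that $G$ embeds quasiisometrically in their product. An analysis of hierarchy paths, using \cite{RST}, shows that the embedding is quasimedian, and a theorem of Bowditch \cite{Bow} turns its image into a cube complex. Parts of this machinery have since been streamlined. The construction of \cite{BBF} was simplified in \cite{BBFS}, and Nairne \cite{Nai}, following Hume \cite{Hum}, uses a basepoint to extract a tree of spaces from it. Petyt \cite{Pet} removed the quasitree hypothesis by building on \cite{HP}.

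We bypass that machinery. From the hierarchy we take four facts: the projections are coarsely Lipschitz, they satisfy the Behrstock inequality, they satisfy the uniqueness axiom, and they coarsely preserve medians. The last of these is the defining property of the coarse median that appears in the statement. The only other tool is Sageev's construction.

The trouble with the obvious walls is that bounded errors can occur in unboundedly many coordinates at once. To remove the errors, we fix a basepoint and order the domains of each colour by how soon their coordinates start to move as one travels away from it. We then perturb the projections so that each coordinate is \emph{exactly} constant on the set where any given later coordinate is large (Proposition~\ref{prop:perturb}). Walls of the same colour can then no longer cross. Moreover, in each colour, only one domain can contribute walls separating a pair of points from a point coarsely between them (Lemma~\ref{lem:between}). This one count shows both that the map to the dual complex is Lipschitz and that it is quasimedian.

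Several of the ideas have precedents. Walls pulled back from trees were used by Behrstock--Hagen--Sisto to cubulate hulls of finite sets \cite[Thm~2.1]{quasiflats}. Replacing the Behrstock inequality by an equality is the theme of \cite{BBFS}, where it is done equivariantly by means of forcing sequences. A related device appears in Durham's cubical models \cite{Dur}. Our perturbation is cheaper because it gives up equivariance, as do \cite{Hum,Nai}. It is obtained by merging small sets into larger ones, much as one makes covers nested in dimension theory (compare \cite{Buy}). Lemma~\ref{lem:generate} is a case of a result of Bowditch \cite[\S4]{Bow} and Fioravanti \cite[\S4]{Fio}, for which we include a short proof.

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:background} and~\ref{sec:cubulation}. Section~\ref{sec:applications} is not needed for it. There we extend the result beyond quasitrees, and we also give a short proof of the equivariant embedding theorem \cite[Thm~3.1]{HP}. That theorem is a statement about the spaces of \cite{BBF}, so its proof does use them.

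\section{Background}\label{sec:background}

\subsection{Hierarchically hyperbolic groups}\label{sec:hhg}

We refer to \cite[Def.~1.1, 1.21]{HHS2} for the full definition. An HHG $(G,\s)$ is a finitely generated group with a word metric, together with a set $\s$ of \emph{domains}. Each domain $U$ has a uniformly hyperbolic geodesic space $\C U$ and a projection $\pi_U$ sending elements of $G$ to uniformly bounded subsets of $\C U$. Certain pairs of domains $U,V$ are \emph{transverse}, and for these there are uniformly bounded sets $\rho^V_U\subset\C U$ and $\rho^U_V\subset\C V$. In the notation $\dist_U$ for distance in $\C U$, elements of $G$ stand for their projections.

There are a constant $E$ and a function $\theta$ for which the following hold.
\begin{itemize}
\item Each $\pi_U$ is $(E,E)$--coarsely Lipschitz.
\item (Behrstock inequality.) If $U$ and $V$ are transverse, then every $x\in G$ satisfies $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\le E$.
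\item (Uniqueness.) If $\dist_U(x,y)\le r$ for all $U$, then $\dist(x,y)\le\theta(r)$.
\item For every $U$, the coarse median $\mu(x,y,z)\in G$ projects $E$--close to a centre of a geodesic triangle on $\pi_U(x),\pi_U(y),\pi_U(z)$.
\end{itemize}
The first three are axioms, and the fourth is how $\mu$ is defined in \cite[Thm~7.3]{HHS2}. By the \emph{hierarchy constants} we mean all the constants and functions in the definition of an HHG. A map is \emph{quasimedian} if it preserves (coarse) medians up to a bounded error.

A \emph{colouring} is a partition $\s=\s_1\sqcup\dots\sqcup\s_\chi$ such that distinct domains in the same part are transverse. It is a \emph{BBF colouring} if each part is $G$--invariant.

Trees are simplicial, with edges of length one. This loses nothing, because every real tree is uniformly quasiisometric to such a tree.

\subsection{Wallspaces and medians}

Let $X$ be a set with a basepoint $o$. Let $\HH$ be a set of nonempty subsets of $X\smallsetminus\{o\}$ such that each point lies in only finitely many of them. We regard each $H\in\HH$ as a \emph{wall}, with \emph{halfspaces} $H$ and $X\smallsetminus H$. Two walls \emph{cross} if they intersect and neither contains the other. A family with no crossing pair is \emph{laminar}.

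Sageev's construction \cite{Sag,Nic,CN} produces a CAT(0) cube complex $Q$ dual to $\HH$, which can be described as follows. A subset $q\subset\HH$ \emph{chooses} the halfspace $H$ if $H\in q$, and chooses $X\smallsetminus H$ if $H\notin q$. The vertices of $Q$ are the finite sets $q$ whose chosen halfspaces pairwise intersect. In particular, the members of a vertex $q$ pairwise intersect, and $q$ is \emph{upward closed}: if $H\in q$ and $H\subset H'\in\HH$, then $H'\in q$.

We identify $Q$ with its vertex set and use the graph metric, which is $\dist(q,q')=|q\mathbin\triangle q'|$. The median $m(q_1,q_2,q_3)$ consists of the walls belonging to at least two of the $q_j$, so $m$ is 1--Lipschitz in each variable. The dimension of $Q$ is the supremum of the sizes of pairwise crossing families. Finally, there is a map
\[
\Phi:X\to Q,\qquad \Phi(x)=\{H\in\HH:x\in H\},
\]
and $\dist(\Phi x,\Phi y)$ is the number of walls separating $x$ from $y$. Note that $\Phi(o)=\varnothing$.

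Put $J_0=\Phi(X)$ and $J_{k+1}=m(J_k\times J_k\times J_k)$, so that $J_k\subset J_{k+1}$.

\begin{lemma}\label{lem:generate}
If $\HH$ is a union of $\chi$ laminar families, then $\dim Q\le\chi$ and every vertex of $Q$ lies in $J_{2\chi+1}$.
\end{lemma}

\begin{proof}
The dimension bound is immediate. Fix a vertex $q$. We claim that for any set $\F$ of at most $k$ walls, some element of $J_k$ agrees with $q$ on $\F$. If $|\F|\le2$, take $\Phi(x)$ for a point $x$ common to the halfspaces that $q$ chooses on $\F$. Otherwise, omit three different walls of $\F$ in turn, apply induction, and take the median of the three resulting elements of $J_{k-1}$.

Every subset of a vertex is a union of $\chi$ finite chains under inclusion, so it has at most $\chi$ minimal members and at most $\chi$ maximal members. By the claim, some $p\in J_\chi$ contains the minimal members of $q$. By the claim again, some $p'\in J_{2\chi}$ contains the minimal members of $q$ and none of the maximal members of $p\smallsetminus q$. Since vertices are upward closed, $p$ and $p'$ both contain $q$, and $p'$ is disjoint from $p\smallsetminus q$. Thus $q=p\cap p'=m(\Phi(o),p,p')\in J_{2\chi+1}$.
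\end{proof}

\section{Cubulation}\label{sec:cubulation}

The group action plays no part in the argument, so we work in the following setting. Points of graphs and trees are always vertices.

\begin{definition}[Tree coordinates]\label{def:coordinates}
Let $X$ be a connected graph with a map $\mu:X^3\to X$. \emph{Tree coordinates} on $X$ consist of a set $\s=\s_1\sqcup\dots\sqcup\s_\chi$ and, for each $U\in\s$, a map $\pi_U:X\to T_U$ to a tree, such that the following hold for some integer $E\ge1$ and some function $\theta$.
\begin{enumerate}
\item[(T1)] If $x$ and $y$ are adjacent, then $\dist_U(x,y)\le E$ for all $U$.
\item[(T2)] For distinct $U,V\in\s_i$ there are $\rho^V_U\in T_U$ and $\rho^U_V\in T_V$ such that every $x\in X$ satisfies $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\le E$.
\item[(T3)] If $\dist_U(x,y)\le r$ for all $U$, then $\dist(x,y)\le\theta(r)$.
\item[(T4)] $\pi_U\mu(x,y,z)$ is always $E$--close to the median of $\pi_Ux,\pi_Uy,\pi_Uz$.
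\end{enumerate}
Here $\dist_U$ is distance in $T_U$, with points of $X$ standing for their projections.
\end{definition}

\begin{theorem}\label{thm:graph}
If $X$ has tree coordinates, then there is a $15E\chi$--quasimedian quasiisometry from $X$ to a CAT(0) cube complex of dimension at most $\chi$. The quasiisometry constants depend only on $E$, $\chi$, and $\theta$.
\end{theorem}

\subsection{Perturbing the projections}

Fix a basepoint $o\in X$, and write $o_U=\pi_U(o)$ and $|x|_U=\dist_U(o,x)$. Set
\[
A_U=\{x\in X:|x|_U>5E\},\qquad B_U=\{x\in X:|x|_U>7E\},
\]
\[
r(U)=\inf\{\dist(o,x):|x|_U>2E\}\in\mathbf N\cup\{\infty\}.
\]
Give each $\s_i$ a total order $\prec$ by increasing value of $r$, breaking ties arbitrarily. Whenever we write $U\prec V$, the two domains have the same colour.

\begin{lemma}\label{lem:order}
If $U\prec V$, then $\diam\pi_U(A_V)\le2E$.
\end{lemma}

\begin{proof}
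We may assume that $A_V$ is nonempty, so that $r(U)\le r(V)<\infty$. Suppose that $\dist_V(o,\rho^U_V)>4E$. Then $\dist_U(o,\rho^V_U)\le E$ by (T2). A point $x$ realising $r(U)$ therefore has $\dist_U(x,\rho^V_U)>E$. Hence $\dist_V(x,\rho^U_V)\le E$, and so $|x|_V>3E$. By (T1), a neighbour $x'$ of $x$ that is closer to $o$ has $|x'|_V>2E$. This gives $r(V)<r(U)$, a contradiction.

Thus $\dist_V(o,\rho^U_V)\le4E$. Every $y\in A_V$ then has $\dist_V(y,\rho^U_V)>E$, so $\dist_U(y,\rho^V_U)\le E$ by (T2).
\end{proof}

Call a finite nonempty set $F\subset\s_i$ \emph{linked} if the graph on $F$ that joins $V$ to $W$ when $B_V\cap B_W\ne\varnothing$ is connected. Write $B_F=\bigcup_{W\in F}B_W$. The next lemma says that errors do not accumulate along a linked set.

\begin{lemma}\label{lem:linked}
If $F$ is linked and $V$ is its least element, then $B_F\subset A_V$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. Certainly $B_V\subset A_V$. Let $F'$ be a connected component of $F\smallsetminus\{V\}$, and let $V'\succ V$ be its least element. By induction $B_{F'}\subset A_{V'}$, so $\diam\pi_V(B_{F'})\le2E$ by Lemma~\ref{lem:order}. Since $F$ is linked, $B_{F'}$ meets $B_V$. Hence every $x\in B_{F'}$ has $|x|_V>7E-2E=5E$.
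\end{proof}

\begin{proposition}[Perturbation]\label{prop:perturb}
There are maps $f_U:X\to T_U$, with $f_U(o)=o_U$, such that
\begin{enumerate}
\item[(a)] $f_U(x)$ is $2E$--close to $\pi_U(x)$ for all $x\in X$;
\item[(b)] $f_U$ is constant on $B_V$ whenever $U\prec V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $U$, and consider the smallest equivalence relation on $X$ for which each $B_V$ with $V\succ U$ lies in a single class. Two distinct equivalent points lie in $B_F$ for some linked set $F$ of domains greater than $U$. By Lemma~\ref{lem:linked} they lie in a common $A_V$ with $V\succ U$, so by Lemma~\ref{lem:order} their $\pi_U$--images are $2E$--close. Choose a representative of each class, and let $f_U(x)$ be the $\pi_U$--image of the representative of $x$. The basepoint lies in no $B_V$, so it represents itself.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:graph}}

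Call an edge $e$ of $T_U$ \emph{remote} if one of its endpoints is more than $14E$ from $o_U$. For such an edge, put
\[
H_e=\{x\in X: e\text{ separates }f_U(x)\text{ from }o_U\}.
\]
Then $o\notin H_e$, and $H_e\subset B_U$ by (a). Let $\HH_i$ be the set of nonempty sets $H_e$ arising from domains in $\s_i$, and let $\HH=\bigcup_i\HH_i$. A subset of $X$ that arises from several edges counts as one wall.

\begin{lemma}\label{lem:laminar}
Each $\HH_i$ is laminar.
\end{lemma}

\begin{proof}
Two edges of the same rooted tree cut off subtrees that are nested or disjoint. If instead $e\subset T_U$ and $e'\subset T_V$ with $U\prec V$, then $f_U$ is constant on $H_{e'}\subset B_V$. Hence $H_{e'}$ is contained in $H_e$ or disjoint from it.
\end{proof}

\begin{lemma}[Counting walls]\label{lem:between}
Let $x,y,w\in X$ be such that $\pi_Uw$ is $E$--close to the geodesic $[\pi_Ux,\pi_Uy]$ for every $U$. Then at most $5E\chi$ walls separate $w$ from both $x$ and $y$.
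\end{lemma}

\begin{proof}
Let $\sigma_U$ be the shortest path in $T_U$ from $f_Uw$ to $[f_Ux,f_Uy]$. By (a), its length is at most $2E+E+2E=5E$. A remote edge of $T_U$ gives a wall separating $w$ from both $x$ and $y$ exactly when it lies on $\sigma_U$. It is therefore enough to show that, in each colour, at most one of the paths $\sigma_U$ contains a remote edge.

Suppose that $\sigma_V$ contains one. Both ends of $\sigma_V$ are then more than $9E$ from $o_V$. One end is $f_Vw$, and the other lies on $[f_Vx,f_Vy]$. Balls in trees are convex, so one of $f_Vx$ and $f_Vy$, say the first, is also more than $9E$ from $o_V$. By (a), both $w$ and $x$ lie in $B_V$. By (b), every $U\prec V$ has $f_Uw=f_Ux$, so $\sigma_U$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Lemma~\ref{lem:between}, applied with $x=y$ adjacent to $w$, shows that at most $5E\chi$ walls separate any two adjacent points. As $X$ is connected, each point lies in only finitely many members of $\HH$. We thus have a dual complex $Q$ and a $5E\chi$--Lipschitz map $\Phi:X\to Q$. By Lemmas~\ref{lem:generate} and~\ref{lem:laminar}, $\dim Q\le\chi$.

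\smallskip\noindent\emph{The map $\Phi$ is quasimedian.}
Let $w=\mu(x,y,z)$. The vertices $\Phi w$ and $m(\Phi x,\Phi y,\Phi z)$ differ exactly on the walls that separate $w$ from at least two of $x,y,z$. By (T4), Lemma~\ref{lem:between} applies to each of the three pairs, so there are at most $15E\chi$ such walls.

\smallskip\noindent\emph{The map $\Phi$ is coarsely onto.}
Suppose that $J_k$ lies in the $c$--neighbourhood of $\Phi(X)$. Since $m$ is 1--Lipschitz in each variable and $\Phi$ is quasimedian, $J_{k+1}$ lies in the $(3c+15E\chi)$--neighbourhood. By Lemma~\ref{lem:generate}, every vertex of $Q$ is $C$--close to $\Phi(X)$, where $C=C(E,\chi)$.

\smallskip\noindent\emph{The lower bound on distances.}
Let $x,y\in X$ and $U\in\s$. The geodesic $[f_Ux,f_Uy]$ has at least $\dist_U(x,y)-4E$ edges. All but at most $28E$ of them are remote, and each remote one gives a wall separating $x$ from $y$. Every wall separates some two adjacent points of $X$, and their $f_U$--images are $5E$--close. So no wall arises from more than $5E$ edges of $T_U$. It follows that
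\begin{equation}\label{eq:proper}
\dist_U(x,y)\le 5E\dist(\Phi x,\Phi y)+32E\qquad\text{for all }U\in\s.
\end{equation}
Now take an edge path of length $n=\max\{1,\dist(\Phi x,\Phi y)\}$ from $\Phi x$ to $\Phi y$, with a stationary step if $\Phi x=\Phi y$. Choose $x=x_0,x_1,\dots,x_n=y$ whose images are $C$--close to its successive vertices. By \eqref{eq:proper} and (T3), consecutive $x_j$ are at distance at most $R=\theta(5E(2C+1)+32E)$. Hence $\dist(x,y)\le R\dist(\Phi x,\Phi y)+R$, and $\Phi$ is a quasiisometry.
\end{proof}

\subsection{The quasitree case}

\begin{theorem}\label{thm:main}
Let $(G,\s)$ be an HHG with a BBF colouring, or indeed any colouring, by $\chi$ colours. Suppose that every $\C U$ is $(\lambda,\lambda)$--quasiisometric to a tree. Then there is a quasimedian quasiisometry from $G$ to a CAT(0) cube complex of dimension at most $\chi$, with constants depending only on $\chi$, $\lambda$, and the hierarchy constants.
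\end{theorem}

\begin{proof}
Let $X$ be the Cayley graph of $G$, with its coarse median. Choose a point in each of the bounded sets $\pi_U(x)$ and $\rho^V_U$, and push these points forward by uniform quasiisometries $\C U\to T_U$ to trees. The first three properties in Section~\ref{sec:hhg} give (T1)--(T3), after $E$ and $\theta$ are enlarged in terms of $\lambda$. The fourth gives (T4), because quasiisometries of hyperbolic spaces coarsely preserve centres of triangles, by the Morse lemma. Now apply Theorem~\ref{thm:graph}.
\end{proof}

\begin{remark}
Since $G$ has finitely many orbits of domains, a suitable $\lambda$ exists as soon as each $\C U$ is a quasitree. The same proof applies to hierarchically hyperbolic \emph{spaces} with a colouring and uniform quasitrees, because a quasigeodesic space is quasiisometric to a connected graph.
\end{remark}

\section{Applications and complements}\label{sec:applications}

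\subsection{Beyond quasitrees}

Definition~\ref{def:coordinates} allows several trees to come from a single domain.

\begin{corollary}\label{cor:products}
Let $(G,\s)$ be an HHG with a colouring by $\chi$ colours. Suppose that each $\C U$ has a quasimedian quasiisometric embedding in a product of $n$ trees, with uniform constants. Then $G$ is quasimedian quasiisometric to a CAT(0) cube complex of dimension at most $n\chi$.
\end{corollary}

\begin{proof}
Use the index set $\s\times\{1,\dots,n\}$, with colours $\s_i\times\{k\}$. For the index $(U,k)$, push $\pi_U$ and the sets $\rho^V_U$ forward to the $k^{\mathrm{th}}$ tree of $U$. The maps from $\C U$ to its trees are uniformly coarsely Lipschitz and quasimedian, which gives (T1), (T2), and (T4). Together they form a quasiisometric embedding, which gives (T3). Apply Theorem~\ref{thm:graph}.
\end{proof}

In any HHG, the spaces $\C U$ have finite asymptotic dimension \cite[Cor.~3.3]{asdim} and fall into finitely many isometry classes. Petyt showed that a hyperbolic space of finite asymptotic dimension has a quasimedian quasiisometric embedding in a finite product of trees \cite[proof of Thm~4.8]{Pet}. Given these two results, Corollary~\ref{cor:products} recovers the theorem of \cite{Pet} that all colourable HHGs, including mapping class groups, are quasimedian quasiisometric to CAT(0) cube complexes.

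\subsection{The equivariant embedding}

Hagen and Petyt deduce Theorem~\ref{thm:main} from the following statement \cite[Thm~3.1]{HP}, in which $\C_K\s_i$ is the quasitree of metric spaces that \cite{BBF} associates with the colour $\s_i$. It too can be proved without hierarchy paths.

\begin{theorem}\label{thm:equivariant}
Let $(G,\s)$ be an HHG with a BBF colouring by $\chi$ colours. For all $K$ that are large enough in terms of the hierarchy constants, there is an equivariant quasimedian quasiisometric embedding $G\to\prod_i\C_K\s_i$. Its constants depend only on $K$, $\chi$, and the hierarchy constants.
\end{theorem}

We return to the notation of Section~\ref{sec:hhg}. We write $O(1)$ for a quantity bounded in terms of the hierarchy constants alone, and so independently of $K$. Let $\ignore ts$ be $t$ if $t\ge s$, and $0$ otherwise. We need three more facts from \cite{HHS2}.
\begin{itemize}
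\item (Partial realisation, Def.~1.1.) For each $U$ there is $x_U\in G$ with $\dist_W(x_U,\rho^U_W)\le E$ for all $W$ transverse to $U$.
\item (Distance formula, Thm~4.5.) For each large $s$, the distance $\dist(x,y)$ agrees with $\sum_W\ignore{\dist_W(x,y)}s$ up to uniform multiplicative and additive errors.
\item (Ordering, Prop.~2.8.) For $t\ge100E$, the domains $W\in\s_i$ with $\dist_W(x,y)>t$ are totally ordered by setting $W<U$ when $\dist_W(y,\rho^U_W)\le E$.
\end{itemize}

The sets $\rho^U_V$ with $U,V\in\s_i$ satisfy the projection axioms of \cite{BBF} with constant $O(1)$. Indeed, they are uniformly bounded. The Behrstock inequality at $x_U$ bounds $\min\{\dist_W(\rho^U_W,\rho^V_W),\dist_V(\rho^U_V,\rho^W_V)\}$. The distance formula for $x_U$ and $x_V$ shows that $\dist_W(\rho^U_W,\rho^V_W)$ is large for only finitely many $W$.

For $a\in\C U$, put $a_U=a$, and put $a_W=\rho^U_W$ for the other $W\in\s_i$. Write $\dist_W(a,b)=\dist_W(a_W,b_W)$. By \cite[Thm~A, Thm~4.17]{BBF}, for large $K$ the space $\C_K\s_i$ is hyperbolic, carries an isometric $G$--action, and contains each $\C U$ with $U\in\s_i$ isometrically. By \cite[Thm~4.13, Prop.~4.11]{BBF}, there are $\Theta=O(1)$ and a constant $K'$, depending also on $K$, such that the following hold for $a,b\in\bigsqcup_{U\in\s_i}\C U$.
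\begin{enumerate}
\item[(B1)] If $\dist_W(a,b)\le K-\Theta$ for all $W\in\s_i$, then $\dist(a,b)\le6K$.
\item[(B2)] $2\dist(a,b)\ge\sum_{W\in\s_i}\ignore{\dist_W(a,b)-\Theta}{K'}$.
\item[(B3)] If $\dist_U(a,b)\ge\Theta$, then every path from $a$ to $b$ passes within $K'$ of both $a_U$ and $b_U$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
As in \cite{BBF,HP}, we use orbit maps. After translating, we can choose $U_i\in\s_i$ with $x_{U_i}=1$. Pick $a_i\in\pi_{U_i}(1)$ and set $\psi_i(g)=ga_i$. By equivariance, $\psi_i(g)_W$ is $O(1)$--close to $\pi_W(g)$ for every $W\in\s_i$. For large $K$, (B1) shows that $\psi_i$ is $6K$--Lipschitz. If $s$ is large in terms of $K'$, then (B2) gives
\[
\sum_{W\in\s}\ignore{\dist_W(g,h)}s\le4\sum_i\dist(\psi_ig,\psi_ih).
\]
By the distance formula, $(\psi_1,\dots,\psi_\chi)$ is a quasiisometric embedding.

Let $w=\mu(x,y,z)$, and let $\gamma$ be a geodesic from $\psi_ix$ to $\psi_iy$. By symmetry and hyperbolicity, the quasimedian property will follow if $\psi_iw$ is uniformly close to $\gamma$. Fix $t=O(1)$ that is large compared with $\Theta$ and the hierarchy constants, and take $K$ large compared with $t$. If $\dist_W(x,w)\le t$ for all $W\in\s_i$, then $\dist(\psi_ix,\psi_iw)\le6K$ by (B1), and we are done.

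Otherwise, let $U$ be the greatest of the finitely many $W\in\s_i$ with $\dist_W(x,w)>t$, in the ordering for the pair $(x,w)$. Consider any other $W\in\s_i$. If $\dist_W(x,w)>t$, then $W<U$, so $\dist_W(w,\rho^U_W)\le E$. If $\dist_W(x,w)\le t$, note that one of $x$ and $w$ projects more than $E$ from $\rho^W_U$, and hence $E$--close to $\rho^U_W$. In both cases $\dist_W(w,\rho^U_W)\le t+O(1)$. By (B1), any point $a\in\pi_U(w)$ is therefore $6K$--close to $\psi_iw$.

The point $a$ is $O(1)$--close to a geodesic of $\C U$ from $\pi_U(x)$ to $\pi_U(y)$. In particular $\dist_U(x,y)\ge t-O(1)$, so by (B3) the geodesic $\gamma$ passes uniformly close to both $\pi_U(x)$ and $\pi_U(y)$. Since $\C U$ is isometrically embedded in the hyperbolic space $\C_K\s_i$, it follows that $\gamma$ passes uniformly close to $a$, and hence to $\psi_iw$.
\end{proof}

\end{document}
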